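\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\mo}{\mathcal M}
\newcommand{\su}{\operatorname{SU}_2}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\ir}{\operatorname{irr}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Torus knot states as Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

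\begin{abstract}
Charles expressed the large level asymptotics of the $\su$ Chern-Simons state of a torus knot through the Chern-Simons invariant, the Reidemeister torsion and the Alexander polynomial. We give a short proof of his theorem, without $q$-difference equations or microlocal analysis. The state is written exactly as the sum of the meridian translates of one contour integral. The saddle point of this integral accounts for the abelian representations and its poles for the irreducible ones. The expansions are locally uniform with explicit coefficients, and the argument also applies at the points left out of the original statement.
\end{abstract}

\section{Introduction}

Witten \cite{Wi} predicted that the quantum invariants of three-manifolds, later constructed in \cite{RT}, are governed at large level by flat connections. Charles and March\'e \cite{CM1,CM2} formulated this prediction for knot exteriors, where the invariant is a vector called the knot state. They verified it for the figure eight knot, and Charles \cite{Ch} settled the case of torus knots. Our purpose is to prove his theorem in a more elementary way.

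Let $K$ be the torus knot whose parameters are the coprime positive integers $a$ and $b$. Let $E_K$ be its exterior and $\Si=\partial E_K$. We write $\mo(E_K)$ and $\mo(\Si)$ for the spaces of conjugacy classes of $\su$-representations of the fundamental groups, and $r:\mo(E_K)\to\mo(\Si)$ for the restriction map. The abelian representations form a segment $\mo^{\ab}(E_K)$. The set $\mo^{\ir}(E_K)$ of irreducible ones consists of $(a-1)(b-1)/2$ open arcs. The ends of these arcs are abelian, and $X_K$ denotes the set of all ends.

The knot state $Z_k(E_K)$ at level $k$ is a holomorphic section of $L_{\CS}^k\otimes\delta$ over $\mo(\Si)$, where $L_{\CS}$ is the Chern-Simons bundle and $\delta$ is a half-form bundle. Its coordinates in a basis of theta functions are values of the colored Jones polynomials. The definitions are recalled in Sections \ref{sec:quant} and \ref{sec:state}.

\begin{theo}[Charles] \label{theo:main}
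Let $\tau\in\mo(\Si)$ be non central. If $\tau\notin r(\mo(E_K))$, then $Z_k(E_K)(\tau)=O(k^{-\infty})$. If $\tau\in r(\mo(E_K))\setminus r(X_K)$, then
\begin{multline*}
Z_k(E_K)(\tau)=\frac{k^{3/4}\mu_k}{4\pi^{3/4}}\sum_{\rho\in r^{-1}(\tau)\cap\mo^{\ir}(E_K)}\CS^k(\rho)\sqrt{\T(\rho)}\\
+\frac{e^{-i\pi/4}}{\sqrt2}\Bigl(\frac{k}{2\pi}\Bigr)^{1/4}\!\!\!\sum_{\rho\in r^{-1}(\tau)\cap\mo^{\ab}(E_K)}\!\!\!\CS^k(\rho)\Biggl(\frac{\la_\rho-\bar\la_\rho}{\Delta_K(\la_\rho^2)}+\sum_{n\geq1}\frac{a_n(\rho)}{k^n}\Biggr)\Om_\la\\
+O(k^{-\infty}),
\end{multline*}
the series in $k^{-1}$ being asymptotic. In this formula
\begin{itemize}
\item[-] $\CS(\rho)$ is the Chern-Simons invariant, and $\sqrt{\T(\rho)}\in\delta$ is one of the four square roots of the Reidemeister torsion,
\item[-] $\mu_k=\exp\bigl(\frac{i\pi}{2k}(ab-\frac ab-\frac ba)\bigr)$,
\item[-] $\Delta_K$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$, $\la_\rho$ is an eigenvalue of the image of a meridian, and $a_n(\rho)\in\C$,
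\item[-] $\Om_\la$ is a half-form which does not depend on the knot.
\end{itemize}
\end{theo}

This is Theorem 1.1 of \cite{Ch}, with two misprints corrected in agreement with the body of that paper. The factor $(k/2\pi)^{1/4}$ is the one in its Theorem 4.13, and the term $ab$ in $\mu_k$, printed there as $ab/2$, is the one in its Theorem 4.1. We also recover the locally uniform expansions that are used in \cite{Ch} to treat Dehn fillings, cf.\ Theorem \ref{theo:uniform}. The points of $r(X_K)$ are dealt with in Proposition \ref{prop:bif}.

Let us compare the two proofs. The one in \cite{Ch} starts from the $q$-difference equation of Hikami \cite{Hi} and solves it in an adapted basis on a $2ab$-fold cover of the torus. This gives recurrence relations between the amplitudes of consecutive pieces of the irreducible branches, which are matched with the topological invariants by induction. The abelian branch requires the calculus of Toeplitz operators and Lagrangian states, and its crossings with the irreducible branches require a microlocal uniqueness theorem.

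Our proof uses Gaussian integrals, Poisson summation and the residue theorem. We insert the integral formula of Kashaev and Tirkkonen \cite{KT} for the colored Jones polynomials into the definition of the state, and we sum over the colors \emph{before} doing any asymptotics. The outcome is an identity, Theorem \ref{theo:exact}: up to an explicit constant, the state is the sum of the meridian translates of
$$ W_k(x)=t_\la^k(x)\int_\Ga\frac{\sin2\pi\theta}{\Delta_K(e^{4i\pi\theta})}\,e^{-\pi kA(\theta-z)^2}\,(kA)^{1/2}d\theta .$$
Here $z$ is a complex coordinate of the point $x$, $A$ is a constant, and $t_\la^k$ is a Gaussian section concentrated on the abelian line $\{z\in\R\}$. Now move the contour to the saddle point $\theta=z$. The saddle gives the abelian term. Each pole that is crossed gives a Gaussian section concentrated on a half-line issued from a point of $X_K$. The half-lines issued from the two ends of an arc cancel where they overlap, and what remains is the arc.

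The order of the operations matters. For a single Jones polynomial of color $n$, the saddle is the real number $n/2k$, and the expansion is not uniform when it comes near a pole. Summing these expansions would leave whole circles of $\mo(\Si)$ untreated. After the summation the saddle is complex, and it meets a pole only above $r(X_K)$.

Several ingredients are borrowed. Shifting the contour is the standard way to study the Jones polynomials of torus knots \cite{KT,Mu,HM1,HM2}. Dubois and Kashaev \cite{DK} recognized the torsion and the Chern-Simons invariant in the residues. The congruences behind our cancellation appear in their paper and in the last step of \cite{Ch}. Poisson summation followed by a residue computation was applied to closed Seifert manifolds in \cite{Ro,LR}. What we add is Theorem \ref{theo:exact} and the derivation of Theorem \ref{theo:main} from it.

No result of \cite{Ch} is used. Besides the definition of the state, we take from the literature Morton's formula (\ref{eq:morton}), the flatness of the Chern-Simons section, and Dubois' formula (\ref{eq:dubois}) for the torsion. All three are also inputs of \cite{Ch}.

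Section \ref{sec:quant} fixes the notation for the quantization of the torus. The exact formula is proved in Section \ref{sec:state} and its asymptotics are computed in Section \ref{sec:analysis}. In Section \ref{sec:topo} we identify the terms and prove Theorem \ref{theo:main}. Section \ref{sec:bif} concerns $r(X_K)$.

\section{Geometric quantization of the torus} \label{sec:quant}

\subsection{Translations and theta functions}

We follow \cite[Section 2.2]{CM1}. Let $E=H_1(\Si,\R)$, with intersection product $x\cdot y$ and symplectic form $\omega(x,y)=4\pi\,x\cdot y$. Let $\mu$ and $\la$ be a meridian and a longitude with $\mu\cdot\la=1$, and write $x=p\mu+q\la$. Fix any linear complex structure compatible with $\omega$. Then $E$ is a complex line, so the ratio $x/v\in\C$ is defined for $v\neq0$, and
$$\im(x/v)=c_v\,(v\cdot x)\qquad\text{with } c_v>0 .$$

Let $L\to E$ be the trivial Hermitian line bundle with connection $d-\frac i2\omega(x,dx)$ and the compatible holomorphic structure. Sections of $L^k$ are regarded as functions. Translations act on them by
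\begin{equation}\label{eq:transl}
(T_v^*\Psi)(x)=e^{-2i\pi k\,v\cdot x}\,\Psi(x+v),\qquad T_v^*T_w^*=e^{2i\pi k\,v\cdot w}\,T_{v+w}^* ,
\end{equation}
and this action preserves the connection. For $v\neq0$, the holomorphic section of $L$ with value $1$ along $\R v$ is
$$t_v(x)=\exp\bigl(2i\pi(v\cdot x)\,x/v\bigr).$$
It satisfies
\begin{equation}\label{eq:tv}
|t_v(x)|=e^{-2\pi c_v(v\cdot x)^2},\qquad T_{sv}^*t_v^k=t_v^k\quad(s\in\R).
\end{equation}

The half-form line $\delta$ is a complex line whose square is identified with the space of $\C$-linear forms on $E$. We denote by $\Om_v$ a vector of $\delta$ such that $\Om_v^2(x)=x/v$; it is unique up to sign. Fix $\Om_\mu$. The holomorphic sections of $L^k\otimes\delta$ invariant under $\Z\mu\oplus\Z\la$ have the orthonormal basis
\begin{equation}\label{eq:basis}
\xi_\ell=\Bigl(\frac k{2\pi}\Bigr)^{1/4}\sum_{n\in\ell+2k\Z}T^*_{n\la/2k}\,t_\mu^k\otimes\Om_\mu,\qquad\ell\in\Z/2k\Z .
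\end{equation}
(The basis of \cite{Ch} differs from this one by a common phase which is exponentially close to $1$.) The odd invariant sections are the sections of $L_{\CS}^k\otimes\delta$ over the quotient $\mo(\Si)$ of $E$, cf.\ Section \ref{sec:periph}.

\subsection{Gaussian sections}

We use $z=x/\la$ as a complex coordinate. Thus $\im z=-c_\la p$, and $z=q$ on $\R\la$.

\begin{lem}\label{lem:gauss}
For $v\notin\R\la$, the number $A_v=-2i(v\cdot\la)\,\la/v$ has positive real part, and for every $s\in\R$
$$T^*_{-s\la}t_v^k=t_\la^k\,e^{-\pi kA_v(z-s)^2}.$$
\end{lem}

\begin{proof}
We have $\re A_v=2c_v(v\cdot\la)^2$. Any three vectors of a plane satisfy $(v\cdot x)\la-(\la\cdot x)v=(v\cdot\la)x$. Dividing by $v$ and multiplying by $2i\pi kz$, we get the formula for $s=0$. The general case follows because $T^*_{-s\la}$ fixes $t_\la^k$ and changes $z$ into $z-s$.
\end{proof}

Introduce the notation
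$$D=2ab,\qquad \nu=\la-ab\,\mu,\qquad u=-2\,\nu\cdot x=Dq+2p,\qquad A=A_\nu .$$
From $A=iD\,\la/\nu$ and $A_\mu=-2i\,\la/\mu$ we get
\begin{equation}\label{eq:A}
\frac1A=\frac1{iD}+\frac1{A_\mu}.
\end{equation}
All square roots of complex numbers below are principal. We fix the signs of $\Om_\la$ and $\Om_\nu$ by
\begin{equation}\label{eq:half}
\Om_\la=-\sqrt2\,e^{-i\pi/4}A_\mu^{-1/2}\,\Om_\mu,\qquad\Om_\nu=e^{3i\pi/4}(A/D)^{1/2}\,\Om_\la .
\end{equation}
The irreducible representations will be described by the sections
$$B_\ell=T^*_{-\ell\la/D}\,t_\nu^k=t_\la^k\,e^{-\pi kA(z-\ell/D)^2},\qquad\ell\in\Z .$$

\begin{lem}\label{lem:B}
The section $B_\ell$ is parallel along the line $\{u=\ell\}$ and equals $1$ at $\ell\la/D$. Moreover, for $m\in\Z$ and $n=\ell-2m$,
\begin{equation}\label{eq:B}
|B_\ell|=e^{-\frac\pi2c_\nu k(u-\ell)^2},\qquad T^*_{m\mu}B_\ell=e^{i\pi k(n^2-\ell^2)/D}B_n .
\end{equation}
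\end{lem}

\begin{proof}
Constant sections are parallel along the lines through the origin. So all assertions but the last are translates of properties of $t_\nu^k$. Since $m\mu-\frac\ell D\la=-\frac nD\la-\frac{2m}D\nu$ and $\la\cdot\nu=D/2$, the product rule in (\ref{eq:transl}) gives
$$T^*_{m\mu}T^*_{-\ell\la/D}=e^{-2i\pi km(\ell+n)/D}\;T^*_{-n\la/D}T^*_{-2m\nu/D}.$$
Apply this to $t_\nu^k$ and note that $2m(\ell+n)=\ell^2-n^2$.
\end{proof}

\section{Knot state} \label{sec:state}

\subsection{Definition}

By Morton \cite{Mo}, the colored Jones polynomials of $K$ are given for $n\geq1$ by
\begin{equation}\label{eq:morton}
J_n(t)=\frac{t^{ab(1-n^2)}}{t^2-t^{-2}}\sum_{j=-\frac{n-1}2}^{\frac{n-1}2}t^{4abj^2}\bigl(t^{-4(a+b)j+2}-t^{-4(a-b)j-2}\bigr),
\end{equation}
where $j$ increases by steps of $1$. One extends $J_n$ to an odd function of $n\in\Z$. As for any knot, $J_n(-e^{i\pi/2k})$ is $2k$-periodic in $n$, cf.\ \cite[Section 2.3]{CM2}. The knot state, lifted to $E$, is by definition
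\begin{equation}\label{eq:state}
Z_k=\frac{\sin(\pi/k)}{\sqrt k}\sum_{\ell\in\Z/2k\Z}J_\ell(-e^{i\pi/2k})\,\xi_\ell .
\end{equation}
With these conventions of chirality and orientation, which are those of \cite{Ch}, the regular fibre of the Seifert fibration of $E_K$ has class $\pm\nu$.

\subsection{Integral formula for the coefficients}

Consider the odd and $1$-periodic function
$$g(\theta)=\frac{\sin(2\pi a\theta)\sin(2\pi b\theta)}{\sin(2\pi ab\theta)}=\frac{\sin2\pi\theta}{\Delta_K(e^{4i\pi\theta})}.$$
Let $P$ be the set of integers divisible by neither $a$ nor $b$. The poles of $g$ are the points $\ell/D$ with $\ell\in P$. They are simple, with residue $\si_\ell/(\pi D)$, where
$$\si_\ell=(-1)^\ell\sin\frac{\pi\ell}a\,\sin\frac{\pi\ell}b .$$
Since $a+b-ab\leq1$, on any set lying at a positive distance from the poles we have
\begin{equation}\label{eq:growth}
g(\theta)=O(e^{2\pi|\im\theta|}).
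\end{equation}

Let $\Ga$ be the line $e^{-i\phi}\R$, oriented from left to right, where $\phi>0$ is fixed so small that
\begin{equation}\label{eq:phi}
D\tan\phi<2\re A_\mu,\qquad|\arg A|+2\phi<\pi/2 .
\end{equation}
This line passes above the negative poles and below the positive ones. For $\kappa\neq0$ with $\re\kappa\geq0$, set
$$\ga_\kappa(y)=(k\kappa)^{1/2}e^{-\pi k\kappa y^2}.$$
The next lemma is the formula of \cite{KT}. We include the proof in order to fix the constants.

\begin{lem}\label{lem:KT}
Let $F(s)=\int_\Ga g(\theta)\ga_{iD}(\theta-s)\,d\theta$. Then for all $n\in\Z$,
$$\sin(\pi/k)\,J_n(-e^{i\pi/2k})=\mu_k\,F(n/2k).$$
\end{lem}

\begin{proof}
Both sides are odd in $n$, so let $n\geq1$ and $s=n/2k$. All exponents in (\ref{eq:morton}) are even once the prefactor is distributed, so we may take $t=e^{i\pi/2k}$. For signs $\eta,\eta'$, the integer $N=2abj+\eta a+\eta'b$ satisfies
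$$N^2/ab=4abj^2+4j(\eta a+\eta'b)+2\eta\eta'+a/b+b/a .$$
Averaging (\ref{eq:morton}) with its image under $j\mapsto-j$, we obtain
$$2i\sin(\pi/k)J_n=\frac{\mu_k}2\,e^{-i\pi kDs^2}\sum_{j,\eta,\eta'}\eta\eta'\,e^{i\pi N^2/kD}.$$
Now $e^{i\pi N^2/kD}=\int_\Ga e^{2i\pi N\theta}\ga_{iD}(\theta)\,d\theta$, and summing the geometric progression in $j$ gives
$$\sum_{j,\eta,\eta'}\eta\eta'\,e^{2i\pi N\theta}=-4g(\theta)\sin(\pi Dn\theta).$$
As $g$ is odd and $\ga_{iD}$ is even, $\sin(\pi Dn\theta)$ can be replaced by $-ie^{i\pi Dn\theta}$ in the integral. It remains to note that $e^{-i\pi kDs^2}e^{i\pi Dn\theta}\ga_{iD}(\theta)=\ga_{iD}(\theta-s)$.
\end{proof}

\subsection{The state as a Poincar\'e series}

\begin{theo}\label{theo:exact}
Let $W_k=t_\la^k\int_\Ga g(\theta)\ga_A(\theta-z)\,d\theta$. Then at every point of $E$,
$$Z_k=\sqrt2\,e^{i\pi/4}\mu_k\Bigl(\frac k{2\pi}\Bigr)^{1/4}\sum_{m\in\Z}T^*_{m\mu}W_k\otimes\Om_\la .$$
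\end{theo}

\begin{proof}
For $s\in\R$, let $G_s=(kA_\mu)^{1/2}\,T^*_{-s\la}t_\mu^k$. By Lemma \ref{lem:gauss}, (\ref{eq:transl}) and (\ref{eq:tv}),
$$G_s=t_\la^k\,\ga_{A_\mu}(s-z),\qquad T^*_{m\mu}G_s=e^{-4i\pi kms}G_s .$$
Insert (\ref{eq:basis}) and Lemma \ref{lem:KT} in (\ref{eq:state}), and change $n$ into $-n$:
$$Z_k=-\frac{\mu_k}{kA_\mu^{1/2}}\Bigl(\frac k{2\pi}\Bigr)^{1/4}\sum_{n\in\Z}F(n/2k)\,G_{n/2k}\otimes\Om_\mu .$$
Fix $k$ and $x$. For $\theta=e^{-i\phi}y$, the quadratic form
$$\re\bigl(iD(\theta-s)^2+A_\mu s^2\bigr)=Dy^2\sin2\phi-2Dys\sin\phi+s^2\re A_\mu$$
in $(y,s)\in\R^2$ is positive definite by (\ref{eq:phi}). In view of (\ref{eq:growth}), the function $g(\theta)\ga_{iD}(\theta-s)G_s(x)$ and all its $s$-derivatives have Gaussian decay on $\Ga\times\R$. Hence $s\mapsto F(s)G_s(x)$ is a Schwartz function, and Poisson summation gives
$$\sum_nF(n/2k)G_{n/2k}=2k\sum_m\int_\R e^{-4i\pi kms}F(s)G_s\,ds=2k\sum_mT^*_{m\mu}\int_\R F(s)G_s\,ds .$$
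By (\ref{eq:A}), the convolution of our two Gaussians is
$$\int_\R\ga_{iD}(\theta-s)\,\ga_{A_\mu}(s-z)\,ds=\ga_A(\theta-z).$$
So $\int_\R F(s)G_s\,ds=W_k$ by Fubini's theorem. The constant is read off from (\ref{eq:half}).
\end{proof}

\section{Knot state analysis} \label{sec:analysis}

From now on $c$ denotes various positive constants. Like the constants implied by $O$, they are independent of $k$ and $x$. The integrand of $W_k$, including the factor $t_\la^k$, has a pole at $\ell/D$ for each $\ell\in P$. Its residue, multiplied by $2i\pi$, is
$$R_\ell=\frac{2i}D(kA)^{1/2}\si_\ell\,B_\ell .$$
We move $\Ga$ to a line through the saddle point $z$. This line will be horizontal if $z$ is far from the real axis, and parallel to $\Ga$ otherwise. In both cases there is no contribution from infinity. Indeed, by (\ref{eq:phi}), $\ga_A(\theta-z)$ has Gaussian decay between the two lines, and (\ref{eq:growth}) holds on the vertical lines $\re\theta\in\frac1D(\frac12+\Z)$, along which we close the contour.

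\subsection{Away from the abelian line}

\begin{lem}\label{lem:far}
Let $\varepsilon>0$. On the set $\{|p|\geq\varepsilon\}$,
$$W_k=\sum_{\ell\in P,\ \ell p<0}\sgn(\ell)\,R_\ell+O(e^{-ckp^2}).$$
\end{lem}

\begin{proof}
Move $\Ga$ to $z+\R$. If $p<0$, this line is above the real axis, so the poles crossed are exactly the positive ones, and each contributes $R_\ell$. If $p>0$, they are the negative ones, and each contributes $-R_\ell$. On $z+\R$ we have $g=O(e^{2\pi c_\la|p|})$, and $\int_\R|\ga_A|$ does not depend on $k$. Since $|t_\la^k|=e^{-2\pi c_\la kp^2}$, the remaining term is $O(e^{-ckp^2})$.
\end{proof}

\subsection{Near the abelian line}

\begin{lem}\label{lem:near}
Assume that $q_0\in\R$ is not a pole of $g$. On a neighborhood of $q_0\la$,
$$W_k=t_\la^k\,h_k(z)+O(e^{-ck}),\qquad\text{where}\quad h_k(z)=\int_\Ga g(z+y)\ga_A(y)\,dy .$$
The function $h_k$ is holomorphic near $q_0$, where it has the uniform expansion
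\begin{equation}\label{eq:h}
h_k(z)\sim\sum_{n\geq0}\frac{g^{(2n)}(z)}{n!\,(4\pi Ak)^n}.
\end{equation}
\end{lem}

\begin{proof}
Move $\Ga$ to $z+\Ga$. For $z$ close to $q_0$, this line stays uniformly away from the poles, and the poles crossed are the finitely many that lie between $0$ and $q_0$. For these we have $\ell\neq Dq_0=u(q_0\la)$, so $R_\ell=O(e^{-ck})$ near $q_0\la$ by (\ref{eq:B}).

By (\ref{eq:growth}), for $y\in\Ga$ the difference between $g(z+y)$ and its Taylor polynomial of degree $2N-1$ is $O(|y|^{2N}e^{2\pi|y|})$. Since $\ga_A=O(k^{1/2}e^{-ck|y|^2})$ on $\Ga$, this difference contributes $O(k^{-N})$. Finally the odd moments of $\ga_A$ vanish, and $\int_\Ga y^{2n}\ga_A(y)\,dy=(2n)!/(n!\,(4\pi Ak)^n)$.
\end{proof}

\subsection{Sum of the translates}

For $\ell\in P$, let $\Theta_\ell=2^{11/4}(\pi/ab)^{1/2}\si_\ell\,\Om_\nu$. By (\ref{eq:half}),
\begin{equation}\label{eq:const}
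\sqrt2\,e^{i\pi/4}\Bigl(\frac k{2\pi}\Bigr)^{1/4}R_\ell\otimes\Om_\la=\frac{k^{3/4}}{4\pi^{3/4}}\,B_\ell\otimes\Theta_\ell .
\end{equation}
Because $Z_k$ is odd and lattice invariant, it is enough to study it near the points
\begin{equation}\label{eq:domain}
x_0=p_0\mu+q_0\la,\qquad0\leq p_0<1,\quad0\leq q_0\leq\tfrac12 .
\end{equation}
For such a point, set $u_0=Dq_0+2p_0$ and
$$P(x_0)=\{\ell\in P\ ;\ 0<\ell<Dq_0,\ \ell-u_0\in2\Z\}.$$
This set is empty if $u_0$ is not an integer.

\begin{theo}\label{theo:uniform}
Assume that $p_0\neq0$ or $Dq_0\notin P$. Then uniformly on a neighborhood of $x_0$,
$$Z_k=\frac{k^{3/4}\mu_k}{4\pi^{3/4}}\sum_{\ell\in P(x_0)}e^{i\pi k(u_0^2-\ell^2)/D}\,B_{u_0}\otimes\Theta_\ell\;+\;Z_k^{\ab}+O(e^{-ck}),$$
where $Z_k^{\ab}=0$ if $p_0\neq0$, and otherwise
$$Z_k^{\ab}=\sqrt2\,e^{i\pi/4}\mu_k\Bigl(\frac k{2\pi}\Bigr)^{1/4}t_\la^k\,h_k(z)\otimes\Om_\la .$$
\end{theo}

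\begin{proof}
We start from Theorem \ref{theo:exact}. If $p_0=0$, Lemma \ref{lem:near} applied to the term $m=0$ gives $Z_k^{\ab}$. To all the terms with $p_0+m\neq0$ we apply Lemma \ref{lem:far} at $x+m\mu$. For $x$ near $x_0$, the remainders $O(e^{-ck(p+m)^2})$ add up to $O(e^{-ck})$. We are left with the sum of the terms
$$\sgn(\ell)\,T^*_{m\mu}R_\ell,\qquad(\ell,m)\in P\times\Z,\quad\ell(p_0+m)<0 .$$
Sort these terms according to $n=\ell-2m$. By (\ref{eq:B}), each of them is $O(k^{1/2}e^{-ck(u-n)^2})$. In the identity
$$\ell+\bigl(-2(p_0+m)\bigr)=n-2p_0$$
the two summands have the same sign, so at most $|n|+2$ terms share a given $n$. Therefore the terms with $n\neq u_0$ add up to $O(e^{-ck})$ near $x_0$. For $n=u_0$, the right-hand side of the identity is $Dq_0\geq0$. So the remaining terms are exactly those with $\ell\in P(x_0)$ and $m=(\ell-u_0)/2$. They are evaluated by (\ref{eq:B}) and (\ref{eq:const}).
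\end{proof}

\section{Topological invariants} \label{sec:topo}

\subsection{Character variety}

The group of $K$ is $\langle X,Y\mid X^a=Y^b\rangle$. The central element $X^a$ is a regular fibre, and $X^mY^n$ is a meridian when $bm+an=1$. For $\rho\in\mo(E_K)$, define $q(\rho)\in[0,\frac12]$ by $\tr\rho(\mu)=2\cos2\pi q(\rho)$. This is a coordinate on $\mo^{\ab}(E_K)$. The following description is known \cite{Kl,DK}; we prove it in the form that we need.

\begin{lem}\label{lem:arcs}
The set $P\cap(0,ab)$ is partitioned into pairs $\ell^-<\ell^+$, one for each component $I$ of $\mo^{\ir}(E_K)$, with the following properties.
\begin{itemize}
\item[-] The function $q$ maps the closure of $I$ homeomorphically onto $[\ell^-/D,\ell^+/D]$, and the two ends are its only abelian points.
\item[-] On $I$, $\tr\rho(X)=2\cos(\pi\ell^-/a)$ and $\tr\rho(Y)=2\cos(\pi\ell^-/b)$.
\item[-] One of $\ell^++\ell^-$, $\ell^+-\ell^-$ is a multiple of $2a$ and the other is a multiple of $2b$.
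\end{itemize}
\end{lem}

\begin{proof}
View $\su$ as the unit quaternions. An irreducible $\rho$ sends $X^a$ to $\pm1$. Hence
$$\rho(X)=e^{\pi\alpha U/a},\qquad\rho(Y)=e^{\pi\beta V/b},$$
where $0<\alpha<a$ and $0<\beta<b$ are integers of equal parity and $U\neq\pm V$ are imaginary unit quaternions. Conversely such data define an irreducible representation. The conjugacy classes are parametrized by $(\alpha,\beta)$, which labels the arcs, and by the scalar product $\langle U,V\rangle\in(-1,1)$. We have
$$\cos2\pi q(\rho)=\cos\frac{\pi\alpha m}a\cos\frac{\pi\beta n}b-\langle U,V\rangle\sin\frac{\pi\alpha m}a\sin\frac{\pi\beta n}b .$$
The sines do not vanish, because $m$ is prime to $a$ and $n$ is prime to $b$. So $q$ is strictly monotone on each closed arc.

At an end, $V=\pm U$ and $\rho$ is abelian. Write $\rho(X^mY^n)=e^{\pi\ell S/ab}$, with $\ell=Dq(\rho)$ and $S$ an imaginary unit quaternion. Then $\rho(X)=e^{\pi\ell S/a}$ and $\rho(Y)=e^{\pi\ell S/b}$. Thus $U=\eta S$ and $V=\eta'S$ for some signs $\eta,\eta'$, and
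$$\ell\equiv\eta\alpha\pmod{2a},\qquad\ell\equiv\eta'\beta\pmod{2b}.$$
In particular $\ell\in P\cap(0,ab)$. Conversely, through these congruences any $\ell\in P\cap(0,ab)$ determines $\alpha,\beta,\eta,\eta'$, and hence exactly one end of one arc. The congruences give the second property. They also give the third, since $\eta\eta'$ is $1$ at one end and $-1$ at the other.
\end{proof}

The last property has the consequences
\begin{equation}\label{eq:cancel}
\ell^+\equiv\ell^-\pmod2,\qquad(\ell^+)^2\equiv(\ell^-)^2\pmod{2D},\qquad\si_{\ell^+}=-\si_{\ell^-}.
\end{equation}

\subsection{Restriction to the boundary} \label{sec:periph}

For $x\in E$, let $[x]\in\mo(\Si)$ be the representation sending $v\in H_1(\Si,\Z)$ to $\operatorname{diag}(e^{2i\pi v\cdot x},e^{-2i\pi v\cdot x})$. This identifies $\mo(\Si)$ with the quotient of $E$ by the lattice and by $\pm1$. Every $\tau\in\mo(\Si)$ is $[x_0]$ for some $x_0$ as in (\ref{eq:domain}), and $Z_k(E_K)(\tau)$ is the class of $Z_k(x_0)$.

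An abelian $\rho$ restricts to $[q(\rho)\la]$. So $\tau\in r(\mo^{\ab}(E_K))$ if and only if $p_0=0$, and $\tau\in r(X_K)$ if and only if moreover $Dq_0\in P$.

If $\rho$ lies in the closure of an arc $I$, then $\rho(\nu)=\rho(X^a)=(-1)^{\ell^-}$. Since $\nu\cdot x=-u/2$, we get $r(\rho)=[x]$, where $x$ is the point of the line $\{u=\ell^-\}$ with $q(x)=q(\rho)$. Consequently
\begin{equation}\label{eq:fibre}
\tau\in r(I)\quad\Longleftrightarrow\quad\ell^-<Dq_0<\ell^+\ \text{ and }\ \ell^--u_0\in2\Z .
\end{equation}
In that case $\tau$ has a single preimage $\rho$ in $I$, and $x=x_0+\frac12(\ell^--u_0)\mu$.

\subsection{Chern-Simons invariant}

The bundle $L_{\CS}$ is the quotient of $L$, the lattice acting as in (\ref{eq:transl}). The Chern-Simons invariant is a continuous section of $r^*L_{\CS}$. It is parallel along paths of representations, and at the trivial representation it is the class of $1\in L_0$. For these standard facts see \cite{RSW,KK} and \cite[Section 3.2]{CM2}.

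It follows that $\CS^k$ is represented by $t_\la^k=1$ along the abelian segment. Continuing along $I$ from the end $\ell^-\la/D$, Lemma \ref{lem:B} shows that $\CS^k$ is represented by $B_{\ell^-}$ on the line $\{u=\ell^-\}$. So under the conditions (\ref{eq:fibre}), the representative of $\CS^k(\rho)$ above $x_0$ is
\begin{equation}\label{eq:CS}
\bigl(T^*_{(\ell^--u_0)\mu/2}B_{\ell^-}\bigr)(x_0)=e^{i\pi k(u_0^2-(\ell^-)^2)/D}\,B_{u_0}(x_0).
\end{equation}

\subsection{Reidemeister torsion}

The torsion was computed by Dubois \cite{Du}, see also \cite[Proposition 4]{DK}. In the normalization of \cite{CM2}, on the arc labelled by $(\alpha,\beta)$ it is the density
\begin{equation}\label{eq:dubois}
\T=\frac{16}{a^2b^2}\sin^2\frac{\pi\alpha}a\,\sin^2\frac{\pi\beta}b\cdot2^{3/2}\pi\,|r^*dp| .
\end{equation}
A square root of $\T(\rho)$ is a vector of $\delta$ whose square, restricted to the tangent line of the arc, is $\pm\T(\rho)$. This tangent line is spanned by $\nu$, and $|dp(\nu)|=ab$. By Lemma \ref{lem:arcs}, the value of $\T$ on $\nu$ is
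$$\frac{2^{11/2}\pi}{ab}\,\si_{\ell^-}^2=\Theta_{\ell^-}^2(\nu).$$
So we may take $\sqrt{\T(\rho)}=\Theta_{\ell^-}$ on the whole arc.

\subsection{Proof of Theorem \ref{theo:main}}

Let $\tau=[x_0]\notin r(X_K)$. Then Theorem \ref{theo:uniform} applies, and we evaluate it at $x_0$.

Group the elements of $P(x_0)$ according to the pairs of Lemma \ref{lem:arcs}. As $\ell^-$ and $\ell^+$ have the same parity, a pair meets $P(x_0)$ if and only if $\ell^-<Dq_0$ and $\ell^--u_0\in2\Z$. For such a pair $Dq_0\neq\ell^+$: otherwise $2p_0=u_0-\ell^+$ would be even, so that $p_0=0$ and $\tau\in r(X_K)$. Two cases remain.
\begin{itemize}
\item[-] If $\ell^+<Dq_0$, both $\ell^-$ and $\ell^+$ belong to $P(x_0)$, and their terms cancel exactly by (\ref{eq:cancel}).
\item[-] If $Dq_0<\ell^+$, only $\ell^-$ belongs to $P(x_0)$. By (\ref{eq:fibre}), the pairs of this kind correspond bijectively to the irreducible $\rho\in r^{-1}(\tau)$. By (\ref{eq:CS}), the term of $\ell^-$ is $\CS^k(\rho)\sqrt{\T(\rho)}$.
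\end{itemize}
This gives the first sum of Theorem \ref{theo:main}.

The term $Z_k^{\ab}$ is present exactly when $\tau$ has an abelian preimage $\rho$, which is then unique. In that case $x_0=q_0\la$, $z=q_0$, and $t_\la^k(x_0)$ represents $\CS^k(\rho)$. With $\la_\rho=e^{2i\pi q_0}$, we have
$$Z_k^{\ab}(x_0)=\frac{e^{-i\pi/4}}{\sqrt2}\Bigl(\frac k{2\pi}\Bigr)^{1/4}\CS^k(\rho)\;2i\mu_kh_k(q_0)\;\Om_\la .$$
By (\ref{eq:h}), $2i\mu_kh_k(q_0)$ has an asymptotic expansion in powers of $k^{-1}$. Its leading term is $2ig(q_0)=(\la_\rho-\bar\la_\rho)/\Delta_K(\la_\rho^2)$, and its other coefficients are the $a_n(\rho)$. This gives the second sum.

If $\tau\notin r(\mo(E_K))$, both sums are empty and $Z_k(E_K)(\tau)=O(e^{-ck})$. \qed

\section{Asymptotics at the bifurcation points} \label{sec:bif}

At the points excluded from Theorem \ref{theo:main}, the saddle sits on a pole and half of the residue is collected. The same phenomenon for the colored Jones polynomials was found by Hikami and Murakami \cite{HM1}.

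\begin{prop}\label{prop:bif}
Let $\rho_0\in X_K$, $\tau=r(\rho_0)$ and $q_0=q(\rho_0)$. Let $g_0$ be the function $g$ minus its polar part at $q_0$. Then the expansion of Theorem \ref{theo:main} holds at $\tau$ with two changes. In the second sum, the leading coefficient is replaced by $2ig_0(q_0)$. The first sum has the additional term $\frac12\CS^k(\rho_0)\sqrt{\T(\rho_0)}$, where $\sqrt{\T}$ is extended by continuity along the arc ending at $\rho_0$.
\end{prop}

\begin{proof}
Let $x_0=q_0\la$ and $\ell_0=Dq_0$. In the proof of Theorem \ref{theo:uniform}, only the term $m=0$ has to be reconsidered. Move $\Ga$ to $q_0+\Ga$, indented by a small half circle so as not to cross the pole $q_0>0$. The poles crossed contribute $O(e^{-ck})$ as before. As its radius tends to zero, the half circle contributes $\frac12R_{\ell_0}(x_0)$, and the rest of the line gives a principal value. The polar part of $g$ drops out of this principal value because $\ga_A$ is even. Thus
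$$W_k(x_0)=\tfrac12R_{\ell_0}(x_0)+\int_\Ga g_0(q_0+y)\ga_A(y)\,dy+O(e^{-ck}),$$
and the integral expands as in (\ref{eq:h}).

So Theorem \ref{theo:uniform} holds at the point $x_0$, with $g_0$ in place of $g$ and with $\ell_0$ added to $P(x_0)$ with weight $\frac12$. The pairs not containing $\ell_0$ are treated as in the proof of Theorem \ref{theo:main}. If $\ell_0=\ell^-$, the added term is the announced one. If $\ell_0=\ell^+$, then $\ell^-\in P(x_0)$, and by (\ref{eq:cancel}) the added term cancels half of the term of $\ell^-$, which gives the same result.
\end{proof}

\end{document}
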